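\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LF}{\mathcal{L}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title[Homology of iterated planar contact manifolds]{The homology of iterated planar\\ contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which homology groups occur for iterated planar contact manifolds. In every dimension, the only restriction is that the second homology is torsion-free. It follows that there are overtwisted contact manifolds that are not iterated planar in every dimension at least five, and subcritically Stein fillable ones in every dimension at least seven. In contrast, we show that all subcritically Stein fillable contact $5$--manifolds are iterated planar. We also decide exactly which simply-connected overtwisted or flexibly fillable contact $5$--manifolds are iterated planar. This answers several questions of Acu, Etnyre, and Ozbagci.
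\end{abstract}

\maketitle

\section{Introduction}

By the work of Giroux \cite{Gi}, every closed contact manifold is supported by an open book with Weinstein pages. In dimension three, the open books with planar pages form a special class that is nevertheless large: it supports every overtwisted contact structure \cite{Et}, as well as every subcritically Stein fillable one. Acu \cite{Ac} introduced a higher dimensional analog, the \emph{iterated planar} contact manifolds, whose definition we recall in Section~\ref{sec:back}. The following is known about how common they are.

\begin{enumerate}
\item Every finitely presented group is the fundamental group of an iterated planar contact manifold, in each odd dimension at least five \cite[Theorem~1.4]{AEO}.
\item A subcritically Stein fillable contact $5$--manifold is iterated planar if its fundamental group is cyclic of odd order. For other fundamental groups, some iterated planar contact structure lies in the same almost contact class \cite[Theorem~1.7]{AEO}.
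\item If a subcritically Stein fillable $5$--manifold has cyclic fundamental group of odd order, then all its overtwisted contact structures are iterated planar. For other fundamental groups, at least one is \cite[Theorem~1.12]{AEO}.
\item Symplectic fillings of an iterated planar contact manifold have connected boundary \cite{AM}.
\item Every almost contact class that contains an exactly fillable contact structure contains one that is not iterated planar \cite{MZ}. The obstruction is an invariant from symplectic field theory, and it does not rule out any overtwisted contact structure.
\end{enumerate}

Acu, Etnyre, and Ozbagci asked whether all subcritically Stein fillable contact manifolds, and all overtwisted ones, are iterated planar \cite[Questions~1.9 and~1.13]{AEO}. In this article we answer both questions in every dimension. All manifolds are connected and oriented, and homology has integer coefficients.

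\subsection{Homology of iterated planar contact manifolds}

Our main result is that, in spite of Item~(1), iterated planarity restricts the underlying smooth manifold. As far as we know, this is the first such restriction. On the level of homology groups it is also the only one.

\begin{theorem}\label{thm:main}
Let $n\geq 2$.
\begin{enumerate}
\item If $(M^{2n+1},\xi)$ is iterated planar, then $H_2(M)$ is torsion-free.
\item If $Y^{2n+1}$ is a closed almost contact manifold and $H_2(Y)$ is torsion-free, then some Stein fillable iterated planar contact $(2n+1)$--manifold has the same homology groups as $Y$.
\end{enumerate}
\end{theorem}

For example, the simply-connected spin $5$--manifold $M_k$ with $H_2(M_k)=\Z/k\oplus\Z/k$, $k\geq 2$, has no iterated planar contact structure. This answers \cite[Question~1.15]{AEO}.

\subsection{Subcritically fillable and overtwisted contact manifolds}

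For subcritical fillings, the answer depends on the indices of the handles.

\begin{theorem}\label{thm:sub}
Let $X$ be a subcritical Weinstein domain of dimension $2n+2\geq 6$.
\begin{enumerate}
\item If all handles of $X$ have index at most $2$, then $\partial X$ is iterated planar. In particular, every subcritically Stein fillable contact $5$--manifold is iterated planar.
\item If $X$ is simply-connected and all its handles have index at most $3$, then $\partial X$ is iterated planar if and only if $H_2(X)$ is torsion-free. This covers all simply-connected subcritically Stein fillable contact $7$--manifolds.
\item For each $n\geq 3$ there is a simply-connected $X$ such that $\partial X$ has no iterated planar contact structure.
\end{enumerate}
\end{theorem}

The first part removes all the hypotheses from Item~(2) above. It also shows that the conjectural counterexamples of \cite[Remark~1.8]{AEO} are in fact iterated planar.

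\begin{theorem}\label{thm:ot}\leavevmode
\begin{enumerate}
\item If a $5$--manifold bounds a $6$--manifold with handles of index at most $2$, then all its overtwisted contact structures are iterated planar.
\item A simply-connected overtwisted contact $5$--manifold $(M,\xi)$ is iterated planar if and only if $H_2(M)$ is torsion-free.
\item In each odd dimension at least five there is a simply-connected overtwisted contact manifold that is not iterated planar.
\end{enumerate}
\end{theorem}

\subsection{Symplectic fillings in dimension 5}

The obstruction in Theorem~\ref{thm:main} is topological. Using holomorphic spheres, we extend it to fillings.

\begin{theorem}\label{thm:fill}
If $X$ is a strong symplectic filling of an iterated planar contact $5$--manifold $(M,\xi)$, then the image of $H_2(M)\to H_2(X)$ is torsion-free. In particular, if $X$ is Weinstein, then $H_2(X)$ is torsion-free.
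\end{theorem}

For simply-connected flexible fillings, there are no further obstructions.

\begin{theorem}\label{thm:flex}
Let $X$ be a simply-connected flexible Weinstein $6$--manifold. Then $\partial X$ is iterated planar if and only if $H_2(X)$ and $H_2(\partial X)$ are both torsion-free.
\end{theorem}

\begin{corollary}\label{cor:flex}
There is a flexibly fillable contact structure on $S^2\times S^3$ that is not iterated planar.
\end{corollary}

We do not know whether simple connectivity can be dropped from Theorem~\ref{thm:ot}(2) or Theorem~\ref{thm:flex}. In higher dimensions we determine the possible homology groups, but not the possible diffeomorphism types. So we ask:

\begin{question}
Is every overtwisted contact $5$--manifold with torsion-free second homology iterated planar? In higher dimensions, does iterated planarity restrict cup products or Chern classes?
\end{question}

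\subsection{Projective contact manifolds}

A contact $(2n+1)$--manifold is \emph{projective} if it is supported by an open book whose Weinstein page embeds as a convex domain in some $\C P^n\#_k\overline{\C P^n}$. Iterated planar contact $5$--manifolds are projective \cite[Theorem~1.17]{AEO}, and \cite[Question~1.18]{AEO} asks if this persists in higher dimensions. It does not.

\begin{proposition}\label{prop:proj}
For each odd $n\geq 3$ there is an iterated planar contact $(2n+1)$--manifold that is not projective.
\end{proposition}

Finally, caps for projective contact $5$--manifolds are built in \cite[Theorem~1.19]{AEO} when $k\leq 4$. We observe that, by work of Li, Li, and Wu \cite{LLW}, no bound is needed in the iterated planar case.

\begin{proposition}\label{prop:cap}
Every iterated planar contact $5$--manifold has a symplectic cap that contains a symplectic rational surface with trivial normal bundle.
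\end{proposition}

\section{Open books, Lefschetz fibrations, and flexibility}\label{sec:back}

\subsection{Iterated planar open books}

Given Lagrangian spheres $L_1,\dots,L_r$ in a Weinstein domain $W^{2n}$, we write $\LF(W;L_1,\dots,L_r)$ for the total space of the Lefschetz fibration over $D^2$ with fiber $W$ and these vanishing cycles. It is obtained from $W\times D^2$ by attaching Weinstein $(n+1)$--handles along Legendrian lifts of the $L_i$. Its boundary is supported by the open book with page $W$ and monodromy $\tau_{L_1}\cdots\tau_{L_r}$, where $\tau_L$ is the right-handed Dehn twist. See \cite{GP, Se}.

\begin{definition}
A Weinstein domain $W$ of dimension $2n\geq 4$ is an \emph{iterated planar domain} if there are Liouville domains $W=W_n, W_{n-1},\dots,W_1$ such that $W_{k-1}$ is a regular fiber of an exact Lefschetz fibration $W_k\to D^2$ and $W_1$ is a planar surface. A contact manifold is \emph{iterated planar} if it is supported by an open book whose page is an iterated planar domain.
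\end{definition}

If $W$ is an iterated planar domain, then so are $W\times D^2$ and $\LF(W;L_1,\dots,L_r)$, and the boundaries of these are iterated planar contact manifolds. For $k\geq 2$, the Milnor fiber $A_m^{2k}$, a linear plumbing of $m$ copies of $DT^*S^k$, is an iterated planar domain. Indeed, it has a Lefschetz fibration with fiber $DT^*S^{k-1}$ and $m+1$ copies of the zero section as vanishing cycles. We will often use that contact connected sums preserve iterated planarity \cite[Theorem~1.6]{AEO}.

A diffeomorphism $\phi$ of $W^{2n}$ that is the identity near $\partial W$ has a \emph{variation}
\[
\var_\phi\colon H_n(W,\partial W)\to H_n(W),\qquad [z]\mapsto[\phi(z)-z].
\]

\begin{lemma}\label{lem:ob}
Let $M$ have an open book with Weinstein page $W^{2n}$ and monodromy $\phi$. Then $H_k(M,W)=0$ for $k\leq n$. Thus $H_k(M)\cong H_k(W)$ for $k<n$, and $H_n(M)\cong\operatorname{coker}\var_\phi$.
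\end{lemma}

\begin{proof}
The manifold $M$ is obtained by attaching $W\times[0,1]$ to a page along its whole boundary. So $H_k(M,W)\cong H_{k-1}(W,\partial W)\cong H^{2n+1-k}(W)$, which vanishes for $k\leq n$. For $k=n+1$ the connecting homomorphism is $\pm\var_\phi$.
\end{proof}

\subsection{The $h$--principles}

We call a Weinstein domain \emph{flexible} if, after a Weinstein homotopy, each critical handle is attached along a Legendrian sphere that is loose in the boundary of the preceding handlebody. Subcritical domains are flexible. We use the following results, and pass freely between Stein and Weinstein fillings \cite{CE}.

\begin{theorem}[Cieliebak--Eliashberg {\cite[Chapters 13 and 14]{CE}}]\label{thm:CE}
Let $X^{2m}$, $m\geq 3$, be a compact almost complex manifold with a handle decomposition whose handles have index at most $m$. Then $X$ has a flexible Weinstein structure with this handle decomposition, in the given homotopy class of almost complex structures. Any two flexible Weinstein structures in this class are Weinstein homotopic, and so have contactomorphic boundaries.
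\end{theorem}

\begin{theorem}[Borman--Eliashberg--Murphy \cite{BEM}]\label{thm:BEM}
On a closed manifold, each homotopy class of almost contact structures contains an overtwisted contact structure, which is unique up to isotopy.
\end{theorem}

The next lemma is a standard consequence of Theorem~\ref{thm:CE}.

\begin{lemma}\label{lem:thick}
Let $X$ and $X'$ be subcritical Weinstein domains of dimension $2m\geq 6$. If there is a simple homotopy equivalence $g\colon X\to X'$ with $g^*TX'\cong TX$ as complex vector bundles, then $\partial X$ and $\partial X'$ are contactomorphic.
\end{lemma}

\begin{proof}
By the Smale--Hirsch theorem, the bundle isomorphism is homotopic to the differential of an immersion of $X$ into the interior of $X'$. The spine of $X$ has dimension less than $m$, so we may assume that the immersion is injective on it. After shrinking $X$ towards its spine, we get an embedding.

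Both spines have codimension at least three, so $\partial X$, $\partial X'$, and the region between them all have the fundamental group of $X'$. Since $g$ is a simple homotopy equivalence, this region is an $s$--cobordism, and hence a product. The embedding is therefore isotopic to a diffeomorphism. This diffeomorphism respects the homotopy classes of almost complex structures, so Theorem~\ref{thm:CE} applies.
\end{proof}

\section{The homology of iterated planar contact manifolds}\label{sec:hom}

\subsection{The obstruction}

Let $W^4\to D^2$ be an exact Lefschetz fibration with $r$ critical points, whose fiber $P$ is a disk with holes. Fill in the holes in every fiber. This attaches one $2$--handle $D^2\times D^2$ to $W$ for each hole, and the symplectic form extends over these handles as a product. The result is a Lefschetz fibration $W^+\to D^2$ with disk fibers, so $W^+\cong B^4\#_r\overline{\C P}{}^2$. The $i$th singular fiber contains a symplectic sphere of square $-1$, whose class we call $e_i$. Thus
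\[
\Lambda:=H_2(W^+)=\Z e_1\oplus\dots\oplus\Z e_r,\qquad e_i\cdot e_j=-\delta_{ij},\qquad c_1(e_i)=1.
\]
This lattice is well known from the study of fillings of planar contact $3$--manifolds \cite{Et, GGP}. Our observation is that it also controls the monodromy.

\begin{lemma}\label{lem:lattice}\leavevmode
\begin{enumerate}
\item The map $H_2(W)\to\Lambda$ is injective.
\item The class of any Lagrangian sphere in $W$ has the form $e_i-e_j$.
\item Let $\phi$ be a symplectomorphism of $W$ that is the identity near $\partial W$. Its extension by the identity to $W^+$ acts on $\Lambda$ by a permutation $\sigma$ of the $e_i$, and the image of $\var_\phi$ is $(\sigma-1)\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $W^+$ is obtained from $W$ by attaching $2$--handles, $H_3(W^+,W)$ and $H^3(W^+,W)$ vanish. The first of these gives (1).

The class of a Lagrangian sphere has square $-2$, so it is $\pm e_i\pm e_j$ with $i\neq j$. Since $c_1$ vanishes on it, the two signs are opposite. This proves (2).

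The extension of $\phi$ acts on $\Lambda$ by an isometry $\sigma$. The only classes of square $-1$ are the $\pm e_i$, so $\sigma$ is a signed permutation. The extension is symplectic, so $\sigma$ preserves $c_1$ and all the signs are positive.

Push $W$ into the interior of $W^+$ and represent $x\in\Lambda$ by a cycle $z+z'$, where $z$ lies in $W$ and $z'$ lies in the closure of the complement. Then $\sigma x-x=\var_\phi[z]$. It remains to see that the map $\Lambda\to H_2(W,\partial W)$, $x\mapsto[z]$, is onto. It is Poincar\'e dual to the composition $H^2(W^+,\partial W^+)\to H^2(W^+)\to H^2(W)$. The first arrow is an isomorphism because $\partial W^+=S^3$, and the second is onto because $H^3(W^+,W)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $W_n,\dots,W_1$ be the page and its successive fibers, and let $\Lambda$ be the lattice associated to $W_2$. If $n=2$, then Lemmas~\ref{lem:ob} and~\ref{lem:lattice} give
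\begin{equation}\label{eq:H2}
H_2(M)\cong H_2(W_2)/(\sigma-1)\Lambda\ \subset\ \Lambda/(\sigma-1)\Lambda.
\end{equation}
The last group is free abelian, with one generator for each cycle of $\sigma$.

If $n\geq 3$, then $H_2(M)\cong H_2(W_n)$ by Lemma~\ref{lem:ob}. As $W_k$ is obtained from $W_{k-1}\times D^2$ by attaching $k$--handles, we have $H_2(W_n)\cong H_2(W_3)\cong H_2(W_2)/R$, where $R$ is spanned by the vanishing cycles of $W_3\to D^2$. These are Lagrangian spheres, so by Lemma~\ref{lem:lattice} the quotient $\Lambda/R$ is obtained by identifying some of the $e_i$ with each other. Hence $\Lambda/R$ is free abelian, and so is its subgroup $H_2(M)$.
\end{proof}

\subsection{Constructions}

Every finitely presented group is the fundamental group of a planar Lefschetz fibration \cite[Proposition~6.1]{GGP}. We need a refinement that also controls the simple homotopy type and the Chern class.

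\begin{proposition}\label{prop:complex}
Let $K$ be a finite connected $2$--complex and $c\in H^2(K)$. There are a Weinstein domain $W^4$ with a planar Lefschetz fibration and a simple homotopy equivalence $g\colon K\to W$ such that $g^*c_1(W)=c$.
\end{proposition}

\begin{proof}
Call a presentation \emph{convex} if its generators are ordered so that each relator is a nonempty product of distinct generators in increasing order. Given such a presentation, let $P$ be a disk with one hole for each generator, the holes being arranged in order around a circle. Each relator is represented by the convex, counterclockwise curve around the corresponding holes. These curves are homologically essential, so they are the vanishing cycles of a Weinstein Lefschetz fibration $W$ with fiber $P$.

The manifold $W$ has the simple homotopy type of the presentation complex. In $W^+$, the $i$th $2$--cell together with the disk bounded by the $i$th curve represents $e_i$, up to a sign that does not depend on $i$ and plays no role. So $c_1(W)$ is represented by the cochain $\mathbf 1$ that takes the value $1$ on every $2$--cell. (Compare \cite[Proposition~2.4]{GGP}.)

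We may assume that $K$ is the complex of a presentation. Modify this presentation as follows.
\begin{enumerate}
\item For each generator $x$, add a generator $\bar x$ and the relator $x\bar x$.
\item Replace each occurrence of $x$, respectively $x^{-1}$, in an original relator by a new generator $z$, and add the relator $\bar xz$, respectively $xz$.
\item Append to each original relator one or more new generators $v$, each of one of two types. For the first type, add the relator $v$. For the second type, add two more generators $u,u'$ and the relators $vuu'$, $u$, and $u'$.
\end{enumerate}
The result is convex: list first the $x$ and $\bar x$, then the letters of the modified relators in order, and then the $u$ and $u'$. Each step consists of elementary expansions and slides of an original $2$--cell over the added ones. So we get a simple homotopy equivalence $g$ from $K$ to the new complex.

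On cellular chains, $g$ sends an original $2$--cell $R$ to the modified cell plus a combination of the added cells. This combination is determined by requiring that the boundary involve only the original generators. Writing $[w]$ for the cell of a relator $w$, a generator $v$ appended to $R$ therefore contributes
\[
-[v]\qquad\text{or}\qquad -[vuu']+[u]+[u']
\]
to $g(R)$, according to its type. The cochain $\mathbf 1$ takes the values $-1$ and $+1$ on these chains. By choosing the appended generators suitably, we can make $g^*\mathbf 1$ equal to any given cochain on $K$.
\end{proof}

Next we show that, unlike torsion in degree two, torsion in higher degrees is unobstructed.

\begin{proposition}\label{prop:moore}
For all $k\geq 3$ and $d\geq 2$ there is an iterated planar domain $V^{2k+2}$ whose only nonzero reduced homology group is $H_k(V)=\Z/d$.
\end{proposition}

\begin{proof}
We first find an iterated planar domain $U^{2k}$ whose reduced homology is concentrated in degree $k$ and has a basis of Lagrangian spheres $L_1,L_2,L_3$ with $L_1\cdot L_2=\pm d$.

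If $k$ is odd, let $U=A_3^{2k}$, and let $a,b,c$ be the chain of zero sections, with $b$ in the middle. By the Picard--Lefschetz formula, $[\tau_b^d(c)]=[c]\pm d[b]$. So we can take $L_1=a$, $L_2=\tau_b^d(c)$, and $L_3=b$.

If $k$ is even, start with the data $(U',L_1',L_2',L_3')$ just constructed for $k-1$, and set
\[
U=\LF(U';L_1',L_2',L_3',L_1',L_2',L_3').
\]
This is the double cover of $\LF(U';L_1',L_2',L_3')$ branched along a regular fiber. The preimages of the three thimbles are Lagrangian matching spheres $L_1,L_2,L_3$ \cite[Section~(18a)]{Se}. They form a basis of $H_k(U)=\ker(\Z^6\to H_{k-1}(U'))$, and the other reduced homology groups of $U$ vanish. The spheres lie over three arcs that cross only at the branch point, and $L_i$ meets the fiber over that point in $L_i'$. Hence $L_1\cdot L_2=\pm L_1'\cdot L_2'=\pm d$.

Now let $V=\LF(U;\tau_{L_1}(L_2),L_2,L_3)$. The vanishing cycles have classes $[L_2]\pm d[L_1]$, $[L_2]$, and $[L_3]$. These are linearly independent, and the quotient of $H_k(U)$ by their span is $\Z/d$.
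\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Poincar\'e duality, the homology of a closed $(2n+1)$--manifold is determined by $H_1,\dots,H_n$, and these groups add under connected sum.

Suppose for a moment that $n$ is even. The linking form on the torsion of $H_n$ is then skew-symmetric, so this torsion has the form $T\oplus T$ or $T\oplus T\oplus\Z/2$ \cite{Wa1}. The second case occurs exactly when the Stiefel--Whitney number $w_2w_{2n-1}$ is nonzero \cite{LMP}. An almost contact manifold has no odd Stiefel--Whitney classes, so it is always in the first case.

It therefore suffices to find Stein fillable iterated planar manifolds for which only one of $H_1,\dots,H_n$ is nonzero and is one of the groups below. In the first four cases the homology is computed by Lemma~\ref{lem:ob}.
\begin{itemize}
\item For $H_k=\Z$, with $1\leq k\leq n$, take $\partial(DT^*S^k\times D^{2n+2-2k})$.
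\item For $H_1=\Z/d$, take $\partial(W\times D^{2n-2})$, where $W$ is given by Proposition~\ref{prop:complex} for the presentation $\langle x\mid x^d\rangle$.
\item For $H_k=\Z/d$, with $3\leq k<n$, take $\partial(V^{2k+2}\times D^{2n-2k})$, where $V$ is given by Proposition~\ref{prop:moore}.
\item For $H_n=\Z/d$, with $n$ odd, take the open book $(DT^*S^n,\tau^d)$. Its variation is multiplication by $\pm d$.
\item For $H_n=\Z/d\oplus\Z/d$, with $n\geq 4$ even and $d$ a prime power, take $\partial V^{2n+2}$.
\end{itemize}
In the last case, $H_k(\partial V)=0$ for $0<k<n$, and the sequence of the pair $(V,\partial V)$ gives $0\to\Z/d\to H_n(\partial V)\to\Z/d\to 0$. We know that $H_n(\partial V)\cong T\oplus T$. So $T$ has order $d$ and contains an element of order $d$, which means that $T=\Z/d$.
\end{proof}

\section{Subcritically fillable and overtwisted contact manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
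For (1), apply Proposition~\ref{prop:complex} to the spine of $X$ and the class $c_1(X)$. We obtain a planar Lefschetz fibration $W$ and a simple homotopy equivalence $X\to W\times D^{2n-2}$ that respects $c_1$. Complex vector bundles of a given rank over a $2$--complex are determined by $c_1$. So by Lemma~\ref{lem:thick}, $\partial X$ is contactomorphic to $\partial(W\times D^{2n-2})$, which is iterated planar.

For (2), we may assume $n\geq 3$, since for $n=2$ the group $H_2(X)$ is free and (1) applies. As $H_2(\partial X)\cong H_2(X)$, necessity follows from Theorem~\ref{thm:main}. Conversely, if $H_2(X)$ is torsion-free, then $X$ is homotopy equivalent to a wedge of $2$--spheres and $3$--spheres. Complex vector bundles over such a wedge are again determined by $c_1$, because $\pi_2(U(n+1))=0$. Let $W$ be given by Proposition~\ref{prop:complex} for the wedge of the $2$--spheres and the class $c_1(X)$. Lemma~\ref{lem:thick} identifies $\partial X$ with the connected sum of $\partial(W\times D^{2n-2})$ and some copies of $\partial(DT^*S^3\times D^{2n-4})$. Each summand is iterated planar.

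For (3), let $X$ be a regular neighborhood in $\C^{n+1}$ of the complex $S^2\cup_d e^3$, with $d\geq 2$. It has a subcritical Weinstein structure by Theorem~\ref{thm:CE}, and $H_2(\partial X)=\Z/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ot}]
For (1), let $M=\partial X$, where $X$ has handles of index at most $2$, and let $\xi$ be an overtwisted contact structure on $M$. It defines a complex structure on $TX|_M$, that is, a section of a bundle with fiber $SO(6)/U(3)=\C P^3$. The only nonzero homotopy group of $\C P^3$ in degrees at most $6$ is $\pi_2=\Z$. So the only obstruction to extending the section over $X$ lies in $H^3(X,M)\cong H_3(X)=0$. By Theorem~\ref{thm:CE}, $\xi$ is homotopic as an almost contact structure to a subcritically fillable contact structure $\xi'$, and $\xi'$ is iterated planar by Theorem~\ref{thm:sub}.

We finish as in the proof of \cite[Theorem~1.12]{AEO}. The iterated planar open book $(DT^*S^2,\tau^{-1})$ supports an overtwisted contact structure $\xi_{ot}$ on $S^5$ \cite[Theorem~1.1]{CMP}. The connected sum $\xi'\#\xi_{ot}$ is iterated planar and overtwisted. It is homotopic to $\xi'$ since $\pi_5(\C P^3)=0$, so it is isotopic to $\xi$ by Theorem~\ref{thm:BEM}.

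For (2), necessity is Theorem~\ref{thm:main}. If $H_2(M)$ is torsion-free, then by Barden's classification \cite{Ba}, $M$ is $S^5$ or a connected sum of $S^3$--bundles over $S^2$. So (1) applies.

For (3), put an overtwisted contact structure on $M_k$ in dimension five, and on the manifolds of Theorem~\ref{thm:sub}(3) in higher dimensions.
\end{proof}

\section{Symplectic fillings in dimension 5}

\subsection{Exceptional spheres in a filling}

The idea for Theorem~\ref{thm:fill} is to follow the spheres $e_i$ into the filling. Their traces are hypersurfaces that detect the homology classes coming from the boundary.

\begin{proof}[Proof of Theorem~\ref{thm:fill}]
Let $W$ be the page of an iterated planar open book for $(M,\xi)$, and keep the notation of Section~\ref{sec:hom}.

\smallskip
\emph{Step 1: capping the page.} Following \cite{El, Et}, cap off the remaining boundary component of the fibers of $W^+$ and then glue in $S^2\times D^2$. This gives a closed symplectic manifold $F=W\cup C$, where $C$ is a symplectic cap for $\partial W$. The cap is built from $S^2\times D^2$ by attaching $2$--handles, so it is simply-connected. The complement of $W^+$ contains a fiber $f$ and a section $s$, and there is an orthogonal splitting
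\[
H_2(F)=\Lambda\oplus\langle f,s\rangle .
\]

By a theorem of D\"orner, Geiges, and Zehmisch \cite{DGZ} (see \cite[Theorem~1.24]{AEO}), we can attach $C\times D^2$ to $X$ along a neighborhood of the binding. The result is a symplectic manifold $\overline X$ whose boundary $M'$ fibers over the circle with symplectic fiber $F$. Let $\iota\colon H_2(F)\to H_2(\overline X)$ be induced by the inclusion of a fiber.

We have $H_3(\overline X,X)\cong H_3(C,\partial C)\cong H^1(C)=0$, so $H_2(X)$ injects into $H_2(\overline X)$. Also, $H_2(W)\to H_2(M)$ is onto by Lemma~\ref{lem:ob}. Thus the image of $H_2(M)$ in $H_2(X)$ is isomorphic to a subgroup of $\iota(\Lambda)$. It is enough to show that \emph{the distinct elements among $\iota(e_1),\dots,\iota(e_r)$ are linearly independent}.

\smallskip
\emph{Step 2: holomorphic spheres near the boundary.} On a collar $[-\epsilon,0]\times M'$, the symplectic form is $\omega|_{M'}+dt\wedge d\theta$, where $\theta$ is the fibration \cite[Lemma~5.3]{AEO}. Choose a compatible almost complex structure $J$ on $\overline X$ that is $t$--invariant on the collar and makes the map $(t,\theta)$ holomorphic there. By the strong maximum principle, a closed connected $J$--curve that meets the collar lies in a single fiber.

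Take the one-parameter family of structures on the fibers to be generic. In this family, the simple spheres in a class $B\in H_2(F)$ form a space of dimension $2c_1(B)-1$. So every nonconstant sphere in a fiber has $c_1\geq 1$.

Fix $A=\iota(e_i)$. Since $c_1(A)=1$, a stable genus zero curve of class $A$ that meets the collar is a single simple sphere in a fiber. Let $B\in H_2(F)$ be its class. The relative cycles $f\times D^2$ and $s\times D^2$ in $C\times D^2$ intersect a fiber in $f$ and $s$. As $\iota(B)=\iota(e_i)$, we get $B\cdot f=B\cdot s=0$, so $B\in\Lambda$. The adjunction inequality gives $B\cdot B\geq c_1(B)-2=-1$, and therefore $B=e_j$ for some $j$.

Conversely, each $e_j$ is an exceptional class and cannot degenerate, so every fiber contains exactly one $J$--sphere in this class, and it is embedded \cite{Mc}. Its normal bundle in $\overline X$ is an extension of $\mathcal O$ by $\mathcal O(-1)$, so it is regular. In summary, the curves of class $A$ that meet the collar are precisely the fiberwise exceptional spheres in the classes $e_j$ with $\iota(e_j)=A$.

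\smallskip
\emph{Step 3: the pseudocycle.} Choose $J$ generic outside the collar. Symplectic $6$--manifolds are semipositive, so the evaluation map on simple $J$--spheres of class $A$ with one marked point is a $4$--dimensional pseudocycle \cite[Theorem~6.6.1]{MS}, here with boundary in $M'$. The proof for closed manifolds applies. Indeed, by Step~2 a stable curve of class $A$ is either one of the regular spheres in the collar, or it lies entirely in the region where $J$ is generic.

Intersection with this pseudocycle is a homomorphism $\epsilon_A\colon H_2(\overline X)\to\Z$. Representing $\iota(e_k)$ by a cycle in a fiber in the collar, we find
\[
\epsilon_A(\iota(e_k))=\sum_{j\,:\,\iota(e_j)=A}\pm\, e_j\cdot e_k .
\]
This is $\pm 1$ if $\iota(e_k)=A$, and $0$ otherwise. Letting $A$ vary proves the linear independence.

\smallskip
Finally, if $X$ is Weinstein, then $H_2(X,M)\cong H^4(X)=0$, so $H_2(M)\to H_2(X)$ is onto.
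\end{proof}

\subsection{Flexible fillings}

Recall that a positive stabilization of an open book attaches a Weinstein handle to the page along the boundary of a Lagrangian disk, and composes the monodromy with the twist about the resulting sphere $S$. Casals, Murphy, and Presas \cite[Proposition~6.7]{CMP} proved that if an exact Lagrangian $L$ in the original page meets $S$ transversely in one point, then the Legendrian lift of $\tau_S(L)$ is loose in the stabilized open book. Loose spheres of this kind are used to build flexible Lefschetz fibrations in \cite{MuS} and in the proof of \cite[Theorem~1.10]{AEO}.

\begin{lemma}\label{lem:Q}
For $i=1,2$ there is a flexible Weinstein $6$--manifold $Q_i$, obtained from $B^6$ by attaching $i$ three-handles, whose boundary is iterated planar. The intersection form of $Q_1$ is zero and that of $Q_2$ is unimodular.
\end{lemma}

\begin{proof}
Let $a$ be the zero section of $DT^*S^2$, so that $B^6=\LF(DT^*S^2;a)$. Stabilizing along two different cotangent fibers, one after the other, enlarges the page to $A_2^4$ and then to $A_3^4$. It creates disjoint spheres $b$ and $c$, each meeting $a$ once. Set
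\[
Q_1=\LF(A_2^4;a,b,\tau_b(a)),\qquad Q_2=\LF(A_3^4;a,b,\tau_b(a),c,\tau_c(a)).
\]
A stabilization does not change the total space up to Weinstein homotopy. So $Q_1$ is obtained from $B^6$, and $Q_2$ from $Q_1$, by attaching one handle along a loose Legendrian sphere. Both are therefore flexible, and both have iterated planar boundary.

The intersection form of $Q_1$ is skew-symmetric of rank one, hence zero. The lattice of $A_3^4$ is $\Lambda=\Z^4$, with $b=e_1-e_2$, $a=e_2-e_3$, and $c=e_3-e_4$. A Dehn twist acts on $\Lambda$ as a reflection, so the monodromy of $\partial Q_2$ acts by
\[
\sigma=(2\,3)(1\,2)(1\,3)(3\,4)(2\,4)=(1\,2\,3\,4).
\]
Then $(\sigma-1)\Lambda=H_2(A_3^4)$, and \eqref{eq:H2} gives $H_2(\partial Q_2)=0$. This group is the cokernel of the intersection form of $Q_2$, which is thus unimodular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flex}]
Necessity follows from Theorems~\ref{thm:main} and~\ref{thm:fill}. So suppose that $H_2(X)$ and $H_2(\partial X)$ are torsion-free.

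Both $X$ and $\partial X$ are simply-connected. By Smale's theorem \cite{Sm}, $X$ has a handle decomposition with one $0$--handle, some $2$--handles, and some $3$--handles, in which all boundary maps vanish. Let $X_0$ be the union of the $0$--handle and the $2$--handles. The attaching spheres of the $3$--handles have algebraic intersection zero with the belt spheres in $\partial X_0$. The complement of the belt spheres is $S^5$ minus some circles, and so is simply-connected. The Whitney trick therefore moves the attaching spheres off the belt spheres. By general position, the circles then bound disjoint disks in $S^5$ that miss the attaching spheres. Hence
\[
X\cong X_0\,\natural\,X_1,
\]
where $X_1$ is obtained from $B^6$ by attaching only $3$--handles.

Since $\pi_2(SO(3))=0$, such a handlebody $X_1$ is determined up to diffeomorphism by its skew-symmetric intersection form \cite{Wa2}. The cokernel of this form is $H_2(\partial X_1)$, which is a summand of $H_2(\partial X)$ and so is torsion-free. The form is therefore a sum of a zero form and unimodular forms of rank two. It follows that $X_1$ is a boundary sum of copies of $Q_1$ and $Q_2$.

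Give $X_0$ a subcritical Weinstein structure compatible with the almost complex structure of $X$, and give the other summands the structures of Lemma~\ref{lem:Q}. Their boundary sum is a flexible Weinstein structure on $X$. Its almost complex structure is homotopic to the original one over $X_0$, and hence over $X$, because $\pi_3(\C P^3)=0$. By Theorem~\ref{thm:CE}, $\partial X$ is the contact connected sum of $\partial X_0$ and copies of $\partial Q_1$ and $\partial Q_2$. These are iterated planar by Theorem~\ref{thm:sub} and Lemma~\ref{lem:Q}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flex}]
Let $\Sigma\subset\partial(S^2\times D^4)$ be an embedded $2$--sphere representing $d\geq 2$ times the generator of $H_2$, and let $\Sigma'$ be its meridian sphere. Both have trivial normal bundle. Let $X$ be the result of attaching $3$--handles to $S^2\times D^4$ along $\Sigma$ and $\Sigma'$.

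Once the first handle is attached, $\Sigma'$ is isotopic to its belt sphere, so the second surgery undoes the first. Thus $\partial X\cong S^2\times S^3$, while $H_2(X)=\Z/d$. The manifold $X$ is spin and has a $3$--dimensional spine, so it is parallelizable. By Theorem~\ref{thm:CE} it has a flexible Weinstein structure, and by Theorem~\ref{thm:fill} its boundary is not iterated planar.
\end{proof}

\section{Projective contact manifolds}

\begin{proof}[Proof of Proposition~\ref{prop:proj}]
For odd $n$ the manifold $\C P^n\#_k\overline{\C P^n}$ is spin, and hence so is the page $W$ of any projective open book for a manifold $M^{2n+1}$. By Lemma~\ref{lem:ob}, the restriction $H^2(M;\Z/2)\to H^2(W;\Z/2)$ is injective, so $M$ is spin. On the other hand, let $W'$ be given by Proposition~\ref{prop:complex} for $K=S^2$ and an odd class $c$. Then $\partial(W'\times D^{2n-2})$ is iterated planar and not spin.
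\end{proof}

The last proof, unlike the others in this article, relies on a preprint. Theorem~1.5 of \cite{LLW} says that if a symplectic rational surface has $c_1\cdot[\omega]>0$ and its Lagrangian sphere classes form a root system of type $\mathbb A$, then every symplectomorphism that acts trivially on homology is symplectically isotopic to the identity.

\begin{proof}[Proof of Proposition~\ref{prop:cap}]
Let $W$ be the page of an iterated planar open book. Its boundary is planar, and so has a cap $C$ containing a symplectic sphere $H$ of positive square \cite{Et}. After blowing up points of $H$, we may assume that $H\cdot H=1$. By \cite{Mc}, $F=W\cup C$ is then a blowup of $\C P^2$ in which $H$ is a line. Write $[\omega]=\kappa H-\sum a_iE_i$, where the $E_i$ are the exceptional classes.

Inflating along $H$ changes $\omega$ only inside $C$, and makes $\kappa$ as large as we like while fixing the $a_i$. For large $\kappa$ we have $c_1\cdot[\omega]>0$. Moreover, suppose that $dH-\sum m_iE_i$ is the class of a Lagrangian sphere. Then $\sum m_i^2=d^2+2$ and $d\kappa=\sum m_ia_i$, which forces $d=0$ once $\kappa^2>3\sum a_i^2$. So all such classes have the form $E_i-E_j$, and the root system has type $\mathbb A$.

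Every symplectomorphism of $F$ acts on homology as a product of right-handed Dehn twists \cite[Theorem~1.8]{LW}. By the theorem quoted above, it is then symplectically isotopic to this product. The bound on the number of blowups in \cite[Theorem~1.19]{AEO} is used only to obtain such an isotopy. The construction given there therefore produces a cap, and this cap contains $F$ as a regular fiber of a Lefschetz fibration.
\end{proof}

\end{document}
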